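\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MinHLT}{\textsc{MinHLT}\xspace}

\title{Bounded Height Depth-first Search Trees\\ via Local Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A DFS tree is a treedepth decomposition that uses only edges of the graph.
Jaffke, de Lima, Nadara, and Sam [arXiv, 2025] proved that a DFS tree of height at most $k$, if there is one, can be found in $2^{\Oh(k\log k)}\cdot n$ time.
We give a simpler proof of their theorem.
We show that such a tree exists if and only if the bags of a tree decomposition can be equipped with rooted forests that satisfy four local conditions.
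These forests have no vertices outside their bags, so counting them is immediate, and a single pruning rule finds a valid choice.
\end{abstract}

\section{Introduction}

The treedepth of a graph $G$ is the least height of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors.
Reidl, Rossmanith, S\'anchez Villaamil, and Sikdar~\cite{Reidl} showed how to find such a forest of height at most $k$ in $2^{\Oh(k^2)}\cdot n$ time.
If $G$ is connected and the forest must also be a subgraph of $G$, we obtain exactly the depth-first search (DFS) trees of $G$, also called lineal topologies.
This leads to the following problem.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsc{Minimum Height Lineal Topology} (\MinHLT)\\[4pt]
\begin{tabular}{@{}ll}
\emph{Input:} & A connected graph $G$ and a positive integer $k$.\\
\emph{Question:} & Is the height of some DFS tree of $G$ at most $k$?
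\end{tabular}
\end{minipage}}
\end{center}

The problem is NP-complete by a result of Fellows, Friesen, and Langston~\cite{FFL}.
Sam, Fellows, Rosamond, and Golovach~\cite{SFRG} deduced from Courcelle's theorem that it is FPT in $k$, and Golovach~\cite{Dagstuhl} asked for an explicit algorithm.
The main theorem of Jaffke, de Lima, Nadara, and Sam answers this question.
Our contribution is a short new proof of it.

\begin{theorem}[{Jaffke et al.~\cite[Theorem 1.1]{JLNS}}]\label{thm:main}
Given a connected $n$-vertex graph $G$ and a positive integer $k$, one can in $2^{\Oh(k\log k)}\cdot n$ time either output a DFS tree of $G$ of height at most $k$ or correctly report that there is none.
\end{theorem}

\subparagraph*{Related work.}
The closest work is the proof in~\cite{JLNS}, which adapts the dynamic program of~\cite{Reidl}.
A state there is a tree that contains a bag together with all its ancestors.
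It may have $\Theta(k^2)$ nodes, and each node outside the bag is marked as either used or reserved for a later vertex.
One lemma counts these trees up to isomorphism, and another bounds the number of useful markings.
The states are related to full solutions through an intermediate notion of partial solution, and they are computed by separate rules for introduce, forget, and join nodes.

We keep two ideas from~\cite{JLNS}.
The first is to start from Korhonen's treewidth approximation~\cite{Korhonen}.
The second is that the edges of a DFS tree, being edges of $G$, cannot jump over a separator.
We also use two standard devices: certifying a tree by pointers and decreasing counters, as in proof labeling schemes~\cite{KKP}, and solving a tree-shaped system of constraints from the leaves up, which goes back at least to Freuder~\cite{Freuder}.
For search trees with few or many leaves, rather than small height, see~\cite{SFRG,SBGB,BKSS}.

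\subparagraph*{Overview and methods.}
Our main point is that ancestors outside a bag need not be represented at all.
For each vertex of a bag we record three things: its depth, its nearest proper ancestor \emph{in that bag}, and the direction in the decomposition in which its true parent is chosen.
Each has $\Oh(k)$ possible values, which gives $k^{\Oh(k)}$ possibilities per bag.

In Section~\ref{sec:cert} we show that local conditions on such data characterize the yes-instances.
This statement concerns the whole graph, so no partial solutions are needed.
In Section~\ref{sec:algo} we find data that satisfy the conditions, treating all nodes of the decomposition alike.
Apart from textbook facts, the only result we use without proof is Korhonen's theorem.

\section{Preliminaries}

Throughout, $G$ is a connected simple graph with $n$ vertices, and $[k]=\{1,\dots,k\}$.
In a rooted forest, $u$ is an \emph{ancestor} of $v$ if $u$ is reached from $v$ by moving to the parent zero or more times; it is a \emph{proper} ancestor if $u\ne v$.
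Two vertices are \emph{comparable} if one is an ancestor of the other.
The \emph{depth} of a vertex is its number of ancestors, and the \emph{height} of the forest is the largest depth.

\paragraph*{DFS trees.}
A \emph{DFS tree} of $G$ is a rooted spanning tree $F\subseteq G$ in which the two ends of every edge of $G$ are comparable.

\paragraph*{Tree decompositions.}
Let $T$ be a tree with a \emph{bag} $\beta(t)\subseteq V(G)$ at each node $t$, and let $T_v$ be the subgraph of $T$ induced by the nodes whose bags contain $v$.
The pair $(T,\beta)$ is a \emph{tree decomposition} of $G$ if every $T_v$ is nonempty and connected, and $T_u$ meets $T_v$ whenever $uv\in E(G)$.
Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of $G$ is the least possible width.
We recall the usual separation property.

\begin{observation}\label{obs:sep}
Let $st$ be an edge on the path of $T$ between nodes $x$ and $y$.
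Then every path $P$ of $G$ from $\beta(x)$ to $\beta(y)$ has a vertex in $\beta(s)\cap\beta(t)$.
\end{observation}
\begin{proof}
The union of the trees $T_v$ over $v\in V(P)$ is connected and contains $x$ and $y$.
Hence one of these trees contains the edge $st$.
\end{proof}

\begin{theorem}[Korhonen~\cite{Korhonen}]\label{thm:korhonen}
Given an $n$-vertex graph and an integer $k$, one can in $2^{\Oh(k)}\cdot n$ time either compute a tree decomposition of width at most $2k+1$ or correctly report that the treewidth exceeds $k$.
\end{theorem}

\section{Bounded height DFS trees have local certificates}\label{sec:cert}

In this section we fix a tree decomposition $(T,\beta)$ of $G$.
We show that $G$ has a DFS tree of height at most $k$ if and only if the following object exists.

\begin{definition}\label{def:cert}
A \emph{$k$-certificate} consists of a \emph{level} $\ell(v)\in[k]$ and a \emph{home} $h(v)\in V(T_v)$ for each vertex $v$ of $G$, and a rooted forest $F_t$ with vertex set $\beta(t)$ for each node $t$ of $T$.
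For every node $t$ we require:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3.2em]
\item\label{c:comp} Any two vertices of $\beta(t)$ that are adjacent in $G$ are comparable in $F_t$.
\end{enumerate}
Moreover, whenever $u$ is the parent of $v$ in $F_t$, we require:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3.2em,start=2]
\item\label{c:level} $\ell(u)<\ell(v)$.
\item\label{c:home} If $t=h(v)$, then $uv\in E(G)$.
\item\label{c:away} If $t\neq h(v)$ and $s$ is the neighbor of $t$ on the path to $h(v)$, then $u\in\beta(s)$ and $u$ is an ancestor of $v$ in $F_s$.
\end{enumerate}
\end{definition}

Intuitively, an edge of $F_t$ claims that $u$ is an ancestor of $v$.
At the home of $v$ the claim must be backed by an edge of $G$.
At any other node it is passed one step towards the home.

\begin{lemma}\label{lem:complete}
If $G$ has a DFS tree $F$ of height at most $k$, then there is a $k$-certificate.
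\end{lemma}
\begin{proof}
Let $\ell(v)$ be the depth of $v$ in $F$.
Let $h(v)$ be a node whose bag contains $v$ and, unless $v$ is the root, its parent in $F$.
Define the parent of $v$ in $F_t$ to be its nearest proper $F$-ancestor in $\beta(t)$, if there is one.
Then $F_t$ and $F$ induce the same ancestor relation on $\beta(t)$, which gives \ref{c:comp} and \ref{c:level}.
The choice of $h(v)$ gives \ref{c:home}.

Let $u,v,t,s$ be as in \ref{c:away}, and let $P$ be the path in $F$ from the $F$-parent of $v$ up to $u$.
It is a path of $G$ from $\beta(h(v))$ to $\beta(t)$, so it meets $\beta(s)\cap\beta(t)$ by Observation~\ref{obs:sep}.
Its only vertex in $\beta(t)$ is $u$, and therefore $u\in\beta(s)$.
Also $v\in\beta(s)$, since $T_v$ is connected.
Hence $u$ is an ancestor of $v$ in $F_s$.
\end{proof}

\begin{lemma}\label{lem:sound}
Given a $k$-certificate, assign to each vertex $v$ its parent in $F_{h(v)}$, if it has one.
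The result is a DFS tree $F$ of $G$ of height at most $k$.
\end{lemma}
\begin{proof}
By \ref{c:level}, $F$ is a rooted forest on $V(G)$ of height at most $k$, and by \ref{c:home} it is a subgraph of $G$.
We claim that for every node $t$,
\begin{center}
if $u$ is the parent of $v$ in $F_t$, then $u$ is an ancestor of $v$ in $F$.
\end{center}
We use induction on $\ell(v)$ and, for fixed $v$, on the distance from $t$ to $h(v)$.
If $t=h(v)$, the claim holds by the definition of $F$.
Otherwise \ref{c:away} gives a node $s$ closer to $h(v)$ and vertices $v=x_0,x_1,\dots,x_r=u$ such that each $x_{i+1}$ is the parent of $x_i$ in $F_s$.
The induction hypothesis applies to each of these steps: for $i=0$ because $s$ is closer to $h(v)$, and for $i\ge1$ because $\ell(x_i)<\ell(v)$ by \ref{c:level}.
So each $x_{i+1}$ is an ancestor of $x_i$ in $F$, and the claim follows.

The ends of any edge of $G$ share a bag $\beta(t)$.
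They are comparable in $F_t$ by \ref{c:comp}, and hence in $F$ by the claim.
In particular, they lie in the same component of $F$.
As $G$ is connected, $F$ is a tree, and thus a DFS tree.
\end{proof}

\section{An FPT-algorithm for \MinHLT}\label{sec:algo}

In this section we prove Theorem~\ref{thm:main}.
A vertex may have many possible homes, so at each node we store only an arrow that points towards the home.

\begin{lemma}\label{lem:find}
Suppose we are given $G$, $k$, and a tree decomposition $(T,\beta)$ in which every node has degree at most $3$ and every bag has size at most $b$.
Then in $(4kb)^{2b}\cdot b^{\Oh(1)}\cdot|V(T)|$ time we can find a $k$-certificate or determine that there is none.
\end{lemma}
\begin{proof}
A \emph{label} at a node $t$ consists of a rooted forest $F_t$ on $\beta(t)$ and, for each $v\in\beta(t)$, a level $\ell_t(v)\in[k]$ and an \emph{arrow} $a_t(v)$, which is either $t$ or a neighbor of $t$ in $T_v$.
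It must satisfy \ref{c:comp}--\ref{c:home}, reading $\ell_t$ for $\ell$ and ``$a_t(v)=t$'' for ``$t=h(v)$''.
A vertex has $k$ possible levels, at most $4$ possible arrows, and at most $b$ choices of a parent or none.
So each node has at most $(4kb)^b$ labels.

Labels at adjacent nodes $s$ and $t$ are \emph{compatible} if for every $v\in\beta(s)\cap\beta(t)$:
\begin{enumerate}[label=(\alph*)]
\item\label{l:level} $\ell_s(v)=\ell_t(v)$;
\item\label{l:arrow} exactly one of $a_t(v)=s$ and $a_s(v)=t$ holds;
\item\label{l:pass} if $a_t(v)=s$, then the parent of $v$ in $F_t$, if any, is an ancestor of $v$ in $F_s$; and likewise with $s$ and $t$ exchanged.
\end{enumerate}
A \emph{labeling} picks one label at each node so that adjacent labels are compatible.

A $k$-certificate gives a labeling: let the arrows of each vertex point towards its home.
Conversely, take a labeling and a vertex $v$.
By \ref{l:level}, all nodes of $T_v$ give $v$ the same level $\ell(v)$.
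By \ref{l:arrow}, the nodes $t$ of $T_v$ with $a_t(v)\ne t$ are in bijection with the edges of $T_v$.
Hence exactly one node points to itself; call it $h(v)$.
Following the arrows from any other node, we never return along the edge just used, again by \ref{l:arrow}.
So we trace a path in the tree $T_v$, and it can end only at $h(v)$.
Thus all arrows point towards $h(v)$, condition \ref{l:pass} becomes \ref{c:away}, and we have a $k$-certificate.

To find a labeling, root $T$, list all labels, and apply the following rule from the leaves up:
\begin{quote}
Delete a label at $t$ if some child of $t$ has no remaining label compatible with it.
\end{quote}
By induction, a label at $t$ remains if and only if it extends to a labeling of the subtree rooted at $t$.
If no label remains at the root, there is no labeling.
Otherwise we pick one, and then pick compatible remaining labels from the root down.

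We test at most $(4kb)^{2b}$ pairs of labels per edge of $T$.
Checking a label or a pair takes $b^{\Oh(1)}$ time, provided that adjacency in $G$ can be tested in $\Oh(b)$ time.
For this, recall that every subgraph of a graph of treewidth less than $b$ has a vertex of degree less than $b$.
In advance, we repeatedly remove such a vertex and store the list of its remaining neighbors, in $\Oh(bn)=\Oh(b^2|V(T)|)$ total time.
An adjacency test then scans two lists of length less than $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A DFS tree of height at most $k$ becomes a tree decomposition of width less than $k$ when each vertex receives its set of ancestors as its bag.
So we run the algorithm of Theorem~\ref{thm:korhonen}, and answer no if it reports that the treewidth exceeds $k$.

Otherwise we have a tree decomposition with bags of size at most $b=2k+2$.
It has at most $2^{\Oh(k)}\cdot n$ nodes, since it was computed within that time.
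Replace each node of degree $d>3$ by a path of $d$ copies of it, each taking over one of its edges.
This at most doubles the number of nodes and makes all degrees at most $3$.
Now apply Lemma~\ref{lem:find}, which takes
\[
(4kb)^{2b}\cdot b^{\Oh(1)}\cdot 2^{\Oh(k)}\cdot n=2^{\Oh(k\log k)}\cdot n
\]
time.
If there is no $k$-certificate, we answer no, which is correct by Lemma~\ref{lem:complete}.
If we find one, we read off a DFS tree of height at most $k$ by Lemma~\ref{lem:sound}.
\end{proof}

\section{Conclusion}

We reproved that \MinHLT can be solved in $2^{\Oh(k\log k)}\cdot n$ time, by characterizing its yes-instances through one rooted forest per bag.
The proof also shows where DFS trees differ from general treedepth decompositions.
In Lemma~\ref{lem:complete}, each vertex shares a bag with its parent, and the tree path $P$ is a path of $G$.
Neither need hold for a treedepth decomposition, so the argument does not give a faster algorithm for treedepth.

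Our algorithm stores exponentially many labels, and so it does not address the question about polynomial space raised in~\cite{JLNS}.
It would also be interesting to know whether \MinHLT can be solved in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time.

\end{document}
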